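\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\hyp}{Hyp}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\D}{\mathcal D}
\newcommand{\lmul}{\stackrel{*}{\prec}}
\newcommand{\gmul}{\stackrel{*}{\succ}}
\newcommand{\emul}{\stackrel{*}{\asymp}}
\numberwithin{equation}{section}

\begin{document}

\title[Limit sets of Teichm\"uller geodesics via flat cylinders]{Limit sets of Teichm\"uller geodesics with minimal nonuniquely ergodic vertical foliation, via flat cylinders}
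\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brock, Leininger, Modami and Rafi showed that certain sequences of curves, built by repeated Dehn twisting, determine Teichm\"uller geodesic rays whose limit set in the Thurston boundary is a cycle through all the vertices of a simplex of measures. We give a short proof of this theorem. One inequality for multitwists identifies the ergodic measures and shows that, at each time, a few flat cylinders carry almost all of the area. Hyperbolic lengths are then bounded by the Schwarz lemma inside these cylinders and by the Cauchy--Schwarz inequality outside them.

The proof also removes two of the original hypotheses: the superexponential growth of the twisting, and the condition on subsurfaces filled by curves of the sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

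This paper revisits a theorem of Brock, Leininger, Modami and Rafi \cite{BLMR}, who extended to general surfaces a construction of Leininger, Lenzhen and Rafi \cite{LLR} on the five-punctured sphere. The input is an integer $m\geq 2$ and a sequence of curves $\{\gamma_k\}_{k=0}^\infty$ on a surface $S$. Any $m$ consecutive curves are disjoint, and any $2m$ consecutive curves fill. The curve $\gamma_{k+m}$ is obtained by applying $e_k$ Dehn twists about $\gamma_k$ to a curve that meets the preceding $2m$ curves boundedly often, and the powers $e_k$ grow at least geometrically. We denote these conditions by $\mathcal P_0$; see Definition~\ref{def:P}. They are part of the condition $\mathcal P$ of \cite{BLMR}.

The first result produces the lamination and the measures that appear in the main theorem.

\begin{thm}\label{thm:measures}
Suppose $\{\gamma_k\}_{k=0}^\infty$ satisfies $\mathcal P_0$. For each $h=0,\ldots,m-1$, the subsequence $\{\gamma_{im+h}\}_{i=0}^\infty$ converges in $\PML(S)$ to a class $[\bar\nu^h]$. These $m$ classes are distinct and have a common support $\nu$, which is minimal and filling. They are exactly the vertices of the simplex $\Delta(\nu)$ of projective measures on $\nu$.
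\end{thm}

In particular $\nu$ supports every accumulation point of the sequence, so it is the limiting lamination of \cite{BLMR}. Up to scale, the $\bar\nu^h$ are the ergodic measures considered there.

\begin{thm}\label{thm:main}
Suppose $\{\gamma_k\}_{k=0}^\infty$ satisfies $\mathcal P_0$, and let $\bar\nu=\sum_{h=0}^{m-1}x_h\bar\nu^h$ with every $x_h>0$. Then every Teichm\"uller geodesic ray $r\colon[0,\infty)\to\Teich(S)$ with vertical measured lamination $\bar\nu$ has as its limit set in the Thurston boundary the cycle of edges
\[
\bigl[[\bar\nu^0],[\bar\nu^1]\bigr]\cup\bigl[[\bar\nu^1],[\bar\nu^2]\bigr]\cup\cdots\cup\bigl[[\bar\nu^{m-1}],[\bar\nu^0]\bigr]\subset\Delta(\nu).
\]
\end{thm}

For $m\geq3$ this cycle is a topological circle, and for $m=2$ its two edges coincide. Theorem~\ref{thm:main} contains the main theorem of \cite{BLMR} (Theorem~1.4, in the numbering of the arXiv version). That theorem assumes in addition that the geometric growth rate is large, that $e_{k+1}\geq(e_0\cdots e_k)^2$, and that a condition $\mathcal P(iv)$ holds on the boundaries of subsurfaces filled by curves of the sequence. None of these is needed here. We use no result of \cite{BLMR} in the proofs. We also do not reprove its subsurface coefficient bounds or its construction of examples; sequences satisfying $\mathcal P_0$, including some with $m=3g-3$ on a closed surface of genus $g$, can be found in \cite[\S7]{BLMR}.

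The original proof computes the hyperbolic length of a curve up to a factor tending to $1$, using a bounded length pants decomposition and a formula of Choi, Rafi and Series \cite{CRS}. This requires control of all the short curves along the ray and of the twisting about them, which comes from the geometry of the curve complex and the work of Rafi \cite{Raf05,Raf07,Raf14}. Ergodicity of the $\bar\nu^h$ is deduced from a theorem of Lenzhen and Masur \cite{LM}. Three observations allow us to bypass this.

First, twisting about $m$ consecutive curves at once gives an approximate formula for the intersection number of \emph{any} two measured laminations (Proposition~\ref{prop:key}). Theorem~\ref{thm:measures} follows directly from it. Second, applied to the vertical and horizontal foliations, the same formula bounds the area outside the flat cylinders of these $m$ curves (Proposition~\ref{prop:area}). By the Cauchy--Schwarz inequality, this region contributes a negligible amount of hyperbolic length, whatever its geometry may be. Third, to place a limit point on an edge it suffices to show that its other coordinates vanish. For this, length estimates up to a bounded factor are enough.

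\medskip

The study of these limit sets goes back to Masur \cite{Mas}, who proved convergence for uniquely ergodic vertical foliations, and to Lenzhen \cite{Len}, who found the first nonconvergent rays. Minimal examples appear in \cite{LLR} and in the work of Chaika, Masur and Wolf \cite{CMW}, and higher dimensional limit sets in that of Lenzhen, Modami and Rafi \cite{LMR}. For related constructions of laminations with many ergodic measures, see Gabai \cite{Gab} and Bestvina, Chaika and Hensel \cite{BCH}.

Several ingredients below come from these earlier papers. From \cite{BLMR} we take the normalizing products $c_k$, the idea of proving convergence by a recursion derived from the Dehn twist inequality, and the connectedness argument that yields whole edges. The relation between twisting and flat cylinders is due to Rafi \cite{Raf05,Raf07}. Cylinders that nearly exhaust the area are used for slit tori in \cite{Len,LMR}. Our estimate outside the cylinders is an instance of the classical length--area method.

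\section{Background}\label{sec:background}

Throughout, $S$ is an orientable surface of finite type with $\chi(S)<0$, all of whose holes are punctures. A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves, and $\D_\gamma$ is the positive Dehn twist about $\gamma$.

\begin{notation}
We write $f\lmul g$ or $f=O(g)$ if $|f|\leq Kg$ for a constant $K$, and $f\emul g$ if $f\lmul g\lmul f$. The constant may depend on $S$, on the sequence $\{\gamma_k\}$, and on $\bar\nu$ and $r$. Any further dependence is shown as a subscript. Congruences, and the superscript $h$ in $\bar\nu^h$, are taken modulo $m$.
\end{notation}

\subsection{Laminations and intersection numbers}
We identify measured laminations with measured foliations and refer to \cite{FLP,PH} for the following facts. Intersection numbers with curves embed the space $\ML(S)$, with the zero lamination included, as a closed set of functions on the set of curves. Weighted curves are dense in $\ML(S)$, and $i(\cdot,\cdot)$ is continuous. Measured laminations with pairwise zero intersection number can be added, and $i$ is linear on such sums. If a measured lamination intersects every curve, then its support $\nu$ is minimal and filling. The projective classes of measures on $\nu$ then form a simplex $\Delta(\nu)$, whose vertices are the ergodic measures.

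The next inequality is proved for curves in \cite[Expos\'e 4, Appendix]{FLP} and \cite[Proposition 3.4]{FM}. It extends to $\ML(S)$ by homogeneity and continuity.

\begin{prop}\label{prop:FLP}
Let $T=\prod_j\D_{\alpha_j}^{n_j}$, where the $\alpha_j$ are distinct disjoint curves and the $n_j$ are positive. Then for all $\lambda,\mu\in\ML(S)$,
\[
\Bigl|\,i(T\lambda,\mu)-\sum_j n_j\,i(\lambda,\alpha_j)\,i(\mu,\alpha_j)\Bigr|\leq i(\lambda,\mu).
\]
\end{prop}

We also need a well-known upper bound. For a finite set of curves $\Gamma$, write $i(\lambda,\Gamma)=\sum_{\gamma\in\Gamma}i(\lambda,\gamma)$.

\begin{lem}\label{lem:fill}
If $\Gamma$ fills $S$, then $i(\lambda,\mu)\leq2\,i(\lambda,\Gamma)\,i(\mu,\Gamma)$ for all $\lambda,\mu\in\ML(S)$.
\end{lem}

\begin{proof}
We may assume that $\lambda$ and $\mu$ are curves. Put them in general and minimal position with respect to $\Gamma$. They are cut into $i(\lambda,\Gamma)$ and $i(\mu,\Gamma)$ simple arcs, lying in disks and once-punctured disks. After straightening the arcs in each such region, any two of them cross at most twice.
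\end{proof}

\subsection{Teichm\"uller rays and flat cylinders}
Let $q$ be a quadratic differential on $X\in\Teich(S)$, with vertical foliation $\bar\nu$ and horizontal foliation $\bar\eta$. Its flat metric has area $i(\bar\nu,\bar\eta)$. Multiplying horizontal lengths by $\exp(t)$ and vertical lengths by $\exp(-t)$ gives a differential $q_t$ on a surface $X_t$, and $r(t)=X_t$ is the associated Teichm\"uller ray. This deformation preserves area.

The nonsingular closed geodesics in the class of a curve $\gamma$ sweep out an open flat cylinder $\cyl(\gamma)$, which may be empty and does not depend on $t$. We call these geodesics its \emph{cores}. In the metric of $q_t$ a core has horizontal variation $\exp(t)\,i(\gamma,\bar\nu)$ and vertical variation $\exp(-t)\,i(\gamma,\bar\eta)$. Cores of distinct curves bound no bigons, and hence are in minimal position. In particular, distinct disjoint curves have disjoint cylinders. See \cite{Str} and \cite[\S3]{Raf05}.

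\subsection{Twisting}
Suppose $\lambda,\mu\in\ML(S)$ both intersect a curve $\gamma$. Lift them to the compactified annular cover of $S$ associated to $\gamma$, and call a leaf \emph{crossing} if it joins the two boundary circles. Let $d_\gamma(\lambda,\mu)$ be the annular coefficient of \cite[\S2.4]{MM}. Up to a universal additive error, it is the minimal number of intersections, rel endpoints, between any crossing leaf of $\lambda$ and any crossing leaf of $\mu$. It satisfies the triangle inequality, and $d_\gamma(\alpha,\D_\gamma^n\alpha)=|n|+O(1)$ for every curve $\alpha$ that intersects $\gamma$. The following estimates are standard.

\begin{lem}\label{lem:twist}
There is a universal constant $B$ with the following properties.
\begin{enumerate}
\item If $\lambda,\mu\in\ML(S)$ both intersect $\gamma$, then
\[ i(\lambda,\mu)\geq\bigl(d_\gamma(\lambda,\mu)-B\bigr)\,i(\lambda,\gamma)\,i(\mu,\gamma). \]
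\item If the two foliations $\bar\nu,\bar\eta$ of $q$ both intersect $\gamma$, then
\[ \Area(\cyl(\gamma))\geq\bigl(d_\gamma(\bar\nu,\bar\eta)-B\bigr)\,i(\bar\nu,\gamma)\,i(\bar\eta,\gamma). \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a hyperbolic metric and let $\ell$ be the length of $\gamma$. The standard collar of $\gamma$ is embedded in $S$, and a geodesic in the universal cover tangent to its boundary projects to a segment of length $\ell$ on the axis of $\gamma$. So each of the two rays of a crossing leaf outside the collar projects to a segment of length at most $\ell/2$. Two crossing leaves therefore meet at most once on each side of the collar, and at least $d_\gamma(\lambda,\mu)-B$ times inside it. Now integrate over all pairs of crossing leaves.

(2) Take nonsingular crossing leaves of $\bar\nu$ and $\bar\eta$. By \cite[Lemma 3.8]{Raf05}, a consequence of the Gauss--Bonnet theorem, all but at most two of their intersections lie in the closed annulus formed by the flat geodesic representatives of the core curve. Write $A=\Area(\cyl(\gamma))$, $u=i(\bar\nu,\gamma)$ and $v=i(\bar\eta,\gamma)$. The vertical leaf crosses this annulus in a segment of length $A/u$, and consecutive intersections with the horizontal leaf are at distance $v$ along it. Hence there are at most $A/(uv)+3$ intersections in all.
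\end{proof}

\subsection{Hyperbolic lengths and the Thurston compactification}
Write $\hyp_t(\delta)$ for the hyperbolic length of a curve $\delta$ in $X_t$. Let $\rho$ be the density of the hyperbolic metric of $X_t$ with respect to the flat metric of $q_t$. If $C$ is a flat cylinder, then
\begin{equation}\label{eq:rho}
\int_{X_t}\rho^2\,dA=2\pi|\chi(S)|\qquad\text{and}\qquad\rho(z)\leq\frac{2}{\dist(z,\partial C)}\quad\text{for }z\in C.
\end{equation}
The equality is the Gauss--Bonnet theorem. The inequality is the Schwarz lemma, applied to a Euclidean disk in the universal cover of $C$. We will also use the collar lemma \cite[Chapter 4]{Bus} and Wolpert's inequality \cite[Lemma 3.1]{Wol}:
\begin{gather}
\hyp_t(\delta)\geq2\,i(\delta,\gamma)\sinh^{-1}\Bigl(\frac1{\sinh(\hyp_t(\gamma)/2)}\Bigr),\label{eq:collar}\\
\hyp_t(\delta)\geq\exp(-2|t-s|)\hyp_s(\delta).\label{eq:wolpert}
\end{gather}

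The Thurston compactification $\Teich(S)\cup\PML(S)$ is compact and metrizable. For $t_n\to\infty$, the points $X_{t_n}$ converge to $[\lambda]$ if and only if there are $R_n>0$ with $\hyp_{t_n}(\delta)/R_n\to i(\lambda,\delta)$ for every curve $\delta$; see \cite{FLP}.

\section{Sequences of curves}\label{sec:sequences}

In this section we state the hypotheses and derive from them the inequality on which the rest of the paper depends. Fix integers $m\geq2$ and $1\leq b\leq b_2$, a real number $a>1$, and positive integers $e_k$ with $e_{k+1}\geq ae_k$ for all $k\geq0$.

\begin{definition}\label{def:P}
A sequence of curves $\{\gamma_k\}_{k=0}^\infty$ satisfies $\mathcal P_0$ if
\begin{enumerate}[(i)]
\item any $m$ consecutive curves are distinct and disjoint,
\item any $2m$ consecutive curves fill $S$, and
\item for each $k\geq0$, the curve $\gamma'_{k+m}=\D_{\gamma_k}^{-e_k}(\gamma_{k+m})$ meets $\gamma_k$ exactly $b$ times, is disjoint from $\gamma_{k+1},\ldots,\gamma_{k+m-1}$, and meets each $\gamma_j$ with $\max\{0,k-m\}\leq j<k$ at most $b_2$ times.
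\end{enumerate}
\end{definition}

This is \cite[Definition 3.1]{BLMR} without the lower bound $b_1$ on intersection numbers, and with no requirement that $a$ or $e_0$ be large. We fix such a sequence from now on and abbreviate $D_k=\D_{\gamma_k}^{e_k}$. Since $D_k$ fixes $\gamma_j$ whenever $|j-k|<m$, condition (iii) gives
\begin{equation}\label{eq:local}
i(\gamma_k,\gamma_{k+m})=b\qquad\text{and}\qquad i(\gamma_j,\gamma_l)\leq b_2\quad\text{for }|j-l|<2m.
\end{equation}

Define
\[
c_0=\cdots=c_{m-1}=1,\qquad c_{k+m}=be_kc_k,\qquad\epsilon_k=\frac{c_k}{c_{k+1}}.
\]
Then $\epsilon_k\leq1$ for $k<m$, and $\epsilon_{k+m}=\epsilon_ke_k/e_{k+1}\leq\epsilon_k/a$. Thus $\{c_k\}$ is nondecreasing and
\begin{equation}\label{eq:summable}
\sum_k\epsilon_k<\infty.
\end{equation}
For $k\geq2m-1$ and $\lambda\in\ML(S)$, set
\[
I_k=\{k-m+1,\ldots,k\}\qquad\text{and}\qquad\|\lambda\|_k=\sum_{k-2m<j\leq k}i(\lambda,\gamma_j).
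\]

\begin{prop}\label{prop:key}
For all $k\geq2m-1$ and all $\lambda,\mu\in\ML(S)$,
\[
\Bigl|\,i(\lambda,\mu)-\sum_{j\in I_k}e_j\,i(\lambda,\gamma_j)\,i(\mu,\gamma_j)\Bigr|\lmul\|\lambda\|_{k+m}\,\|\mu\|_k.
\]
\end{prop}

\begin{proof}
Let $n=k-m+1$, so that $\|\cdot\|_k$ is defined by the curves $\gamma_{n-m},\ldots,\gamma_{n+m-1}$. Let $\gamma$ be one of them. The map $D_n^{-1}$ sends the curves defining $\|\cdot\|_{k+1}$ to $\gamma_{n-m+1},\ldots,\gamma_{n+m-1},\gamma'_{n+m}$. Each of these meets $\gamma$ at most $b_2$ times, so $\|D_n\gamma\|_{k+1}\leq2mb_2$. By (ii) and Lemma~\ref{lem:fill},
\[
i(D_n^{-1}\lambda,\gamma)=i(\lambda,D_n\gamma)\leq4mb_2\|\lambda\|_{k+1}.
\]
Summing over $\gamma$ gives $\|D_{k-m+1}^{-1}\lambda\|_k\lmul\|\lambda\|_{k+1}$ for all $k$ and $\lambda$. Applying this $m$ times, we find that the multitwist $T=\prod_{j\in I_k}D_j$ satisfies $\|T^{-1}\lambda\|_k\lmul\|\lambda\|_{k+m}$.

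Now $T$ fixes $\gamma_j$ for $j\in I_k$. By Proposition~\ref{prop:FLP} for the pair $(T^{-1}\lambda,\mu)$, the quantity to be estimated is at most $i(T^{-1}\lambda,\mu)$. By Lemma~\ref{lem:fill}, this is at most $2\|T^{-1}\lambda\|_k\|\mu\|_k$.
\end{proof}

\section{Measures supported on the lamination}\label{sec:measures}

Here we prove Theorem~\ref{thm:measures}. We first construct the measures $\bar\nu^h$, and then show that they span all the others.

\subsection{Convergence in $\ML(S)$}

\begin{prop}\label{prop:converge}
For each $h$, the weighted curves $\gamma_k/c_k$ with $k\equiv h$ converge to some $\bar\nu^h\in\ML(S)$. Moreover, as $j\to\infty$,
\begin{equation}\label{eq:dual}
c_{j+m}\,i(\gamma_j,\bar\nu^h)=\begin{cases}b+o(1)&\text{if }j\equiv h,\\ o(1)&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $\delta$ be a curve, and put $z_n=i(\delta,\gamma_n)/c_n$ and $Z_k=\max_{k-2m<n\leq k}z_n$. Apply Proposition~\ref{prop:key} with $\lambda=\gamma_{k+1}$ and $\mu=\delta$. The only $\gamma_j$ with $k-m<j\leq k+m$ that meets $\gamma_{k+1}$ is $\gamma_{k+1-m}$, so
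\[
\bigl|\,i(\delta,\gamma_{k+1})-be_{k+1-m}\,i(\delta,\gamma_{k+1-m})\bigr|\lmul\|\delta\|_k\lmul c_kZ_k.
\]
Dividing by $c_{k+1}$, we get $|z_{k+1}-z_{k+1-m}|\lmul\epsilon_kZ_k$. Hence $Z_{k+1}\leq(1+O(\epsilon_k))Z_k$, and \eqref{eq:summable} gives $Z_k\lmul Z_K$ for all $k\geq K\geq2m-1$. Therefore
\begin{equation}\label{eq:tail}
\sum_{k\geq K}|z_{k+1}-z_{k+1-m}|\lmul Z_K\sum_{k\geq K}\epsilon_k,
\end{equation}
with a constant independent of $\delta$ and $K$. So $z_n$ converges along each residue class. Since $\delta$ was arbitrary, the limits $\bar\nu^h$ exist.

Now take $\delta=\gamma_j$ and $K=j+2m-1$. By (i) and \eqref{eq:local}, the number $c_{j+m}z_n$ is $0$ for $j\leq n<j+m$, is $b$ for $n=j+m$, and is at most $b_2\epsilon_{j+m}$ for $j+m<n\leq K$. In particular $c_{j+m}Z_K\leq b_2$. Let $n$ be the element of $I_K=\{j+m,\ldots,K\}$ congruent to $h$. By \eqref{eq:tail}, $c_{j+m}\,i(\gamma_j,\bar\nu^h)$ differs from $c_{j+m}z_n$ by $O(\sum_{k\geq K}\epsilon_k)=o(1)$. This proves \eqref{eq:dual}.
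\end{proof}

By \eqref{eq:dual}, each $\bar\nu^h$ is nonzero and $i(\bar\nu^g,\bar\nu^h)=\lim_{j\equiv g}i(\gamma_j,\bar\nu^h)/c_j=0$. So we may form nonnegative combinations of the $\bar\nu^h$, and \eqref{eq:dual} recovers their coefficients:
\begin{equation}\label{eq:coeff}
\lambda=\sum_hy_h\bar\nu^h\quad\Longrightarrow\quad by_h=\lim_{j\to\infty,\ j\equiv h}c_{j+m}\,i(\lambda,\gamma_j).
\end{equation}
Fix $\bar\nu=\sum_hx_h\bar\nu^h$ with every $x_h>0$. Then for all large $j$,
\begin{equation}\label{eq:nu}
i(\bar\nu,\gamma_j)\emul\frac1{c_{j+m}}.
\end{equation}

\subsection{Ergodic measures}

\begin{prop}\label{prop:span}
The support $\nu$ of $\bar\nu$ is minimal and filling. Every $\lambda\in\ML(S)$ with $i(\lambda,\bar\nu)=0$ is a nonnegative combination of $\bar\nu^0,\ldots,\bar\nu^{m-1}$.
\end{prop}

\begin{proof}
Suppose $i(\lambda,\bar\nu)=0$, and set $s_k=\sum_{j\in I_k}i(\lambda,\gamma_j)$, so that $\|\lambda\|_k=s_{k-m}+s_k$. For large $k$, \eqref{eq:nu} gives $\|\bar\nu\|_{k+m}\lmul1/c_{k+1}$, and also $e_j\,i(\bar\nu,\gamma_j)\emul1/c_j\geq1/c_k$ for $j\in I_k$. Proposition~\ref{prop:key} for the pair $(\bar\nu,\lambda)$ then yields $s_k\lmul\epsilon_k(s_{k-m}+s_k)$. Consequently
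\[
s_k\leq\tfrac12s_{k-m}\quad\text{for all large }k.
\]
In particular $\|\lambda\|_k\to0$. Every curve $\delta$ has $\|\delta\|_k\geq1$ by (ii), so $\lambda$ is not a curve. Thus $\bar\nu$ intersects every curve, and $\nu$ is minimal and filling. It follows that each $\bar\nu^h$ has support $\nu$ and intersects every curve.

Next put $y_j=e_jc_j\,i(\lambda,\gamma_j)=c_{j+m}\,i(\lambda,\gamma_j)/b$ and $Y_k=\sum_{j\in I_k}y_j$. For large $k$ we have $\|\lambda\|_{k+m}\leq2s_k\leq2bY_k/c_{k+1}$. For any curve $\delta$, Proposition~\ref{prop:converge} gives $\|\delta\|_k\lmul_\delta c_k$. So Proposition~\ref{prop:key} for the pair $(\lambda,\delta)$ reads
\[
\Bigl|\,i(\lambda,\delta)-\sum_{j\in I_k}y_j\,\frac{i(\delta,\gamma_j)}{c_j}\Bigr|\lmul_\delta\epsilon_kY_k.
\]
The quotients $i(\delta,\gamma_j)/c_j$ have positive limits along the residue classes. Applying the inequality to a single $\delta$ therefore shows that $Y_k$ is bounded. Choose a sequence of $k$ along which, for each $h$, the number $y_j$ with $j\in I_k$ and $j\equiv h$ converges, say to $y^h$. In the limit, $i(\lambda,\delta)=\sum_hy^h\,i(\bar\nu^h,\delta)$ for every $\delta$. That is, $\lambda=\sum_hy^h\bar\nu^h$.
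\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
The subsequences converge by Proposition~\ref{prop:converge}. By Proposition~\ref{prop:span}, the $\bar\nu^h$ are supported on the minimal filling lamination $\nu$, and every measure on $\nu$ is a nonnegative combination of them. By \eqref{eq:coeff} the coefficients are unique. Hence $\Delta(\nu)$ is the simplex with vertices $[\bar\nu^0],\ldots,[\bar\nu^{m-1}]$.
\end{proof}

\section{Teichm\"uller geodesics and flat cylinders}\label{sec:cylinders}

For the rest of the paper, $r(t)=X_t$ is the ray defined by a quadratic differential $q$ with vertical foliation $\bar\nu$ and horizontal foliation $\bar\eta$. Since $i(\bar\nu,\bar\eta)>0$ and $\bar\nu^h$ has the same support as $\bar\nu$, we have $i(\bar\nu^h,\bar\eta)>0$ for each $h$. By \eqref{eq:nu} and Proposition~\ref{prop:converge}, for all large $l$,
\begin{equation}\label{eq:uv}
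u_l:=i(\gamma_l,\bar\nu)\emul\frac1{c_{l+m}}\qquad\text{and}\qquad v_l:=i(\gamma_l,\bar\eta)\emul c_l.
\end{equation}
Write $C_l=\cyl(\gamma_l)$.

\begin{prop}\label{prop:area}
For all large $l$ and $k$,
\[
\Area(C_l)\emul1\qquad\text{and}\qquad\Area\Bigl(X_0\setminus\bigcup_{l\in I_k}C_l\Bigr)\lmul\epsilon_k.
\]
\end{prop}

\begin{proof}
Each of $\gamma_{l-m}$, $\gamma'_{l+m}$ and $\gamma_{l+m}$ meets $\gamma_l$ exactly $b$ times. By Lemma~\ref{lem:twist}(1),
\begin{gather*}
d_{\gamma_l}(\bar\eta,\gamma_{l-m})\leq B+\frac{v_{l-m}}{bv_l},\qquad d_{\gamma_l}(\gamma_{l-m},\gamma'_{l+m})\leq B+\frac{b_2}{b^2},\\
d_{\gamma_l}(\gamma_{l+m},\bar\nu)\leq B+\frac{u_{l+m}}{bu_l}.
\end{gather*}
All three are bounded, by \eqref{eq:uv}. Since $d_{\gamma_l}(\gamma'_{l+m},\gamma_{l+m})=e_l+O(1)$, the triangle inequality gives $d_{\gamma_l}(\bar\nu,\bar\eta)=e_l+O(1)$. By Lemma~\ref{lem:twist}(2),
\begin{equation}\label{eq:onecyl}
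\Area(C_l)\geq e_lu_lv_l-O(u_lv_l).
\end{equation}
Here $u_lv_l\emul c_l/c_{l+m}=1/(be_l)$. As $e_l\to\infty$ and the total area is finite, the first claim follows.

By Proposition~\ref{prop:key} and \eqref{eq:uv}, the total area is
\[
i(\bar\nu,\bar\eta)=\sum_{l\in I_k}e_lu_lv_l+O\bigl(\|\bar\nu\|_{k+m}\|\bar\eta\|_k\bigr)=\sum_{l\in I_k}e_lu_lv_l+O(\epsilon_k).
\]
The cylinders $C_l$ with $l\in I_k$ are disjoint, and for these $l$ we have $c_l/c_{l+m}\leq\epsilon_k$. Subtracting \eqref{eq:onecyl} for each $l\in I_k$ proves the second claim.
\end{proof}

We write $\tau=\exp(t)$ from now on. By \eqref{eq:uv} and Proposition~\ref{prop:area}, for large $l$ and all $t$, the circumference $L_l$ and the height $H_l$ of $C_l$ in the metric of $q_t$ satisfy
\begin{equation}\label{eq:LH}
L_l\emul\frac{c_l}{\tau}+\frac{\tau}{c_{l+m}}\qquad\text{and}\qquad H_l\emul\frac1{L_l}.
\end{equation}

\section{Limit sets of Teichm\"uller geodesics}\label{sec:limit}

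Given a large time $t$, let $k=k(t)$ be the index with $c_k\leq\tau<c_{k+1}$. By \eqref{eq:LH}, $L_l\lmul1$ for all $l\in I_k$, so these $m$ cylinders have moduli bounded below. Define
\[
P=c_k\Bigl(1+\log\frac{\tau}{c_k}\Bigr),\qquad Q=\frac{\tau^2}{c_{k+1}},\qquad N=P+Q.
\]
Informally, $P$ is the length a fixed curve spends crossing the newest cylinder $C_k$, and $Q$ is the length it spends winding around the oldest one, $C_{k-m+1}$. Note that $k-m+1\equiv k+1$.

\subsection{Reduction to length estimates}

\begin{thm}\label{thm:lengths}
With the notation above, the following hold.
\begin{enumerate}
\item For every curve $\delta$ and all sufficiently large $t$, we have $\hyp_t(\delta)\gmul_\delta N(t)$.
\item Suppose that $t_n\to\infty$, that $k(t_n)\equiv h$ for all $n$, and that $P(t_n)/N(t_n)\to p$. Set $\bar\mu=p\bar\nu^h+(1-p)\bar\nu^{h+1}$. Then for all large $j$ and all small $w>0$,
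\[
\limsup_{n\to\infty}\frac{\hyp_{t_n}(\gamma_j)}{N(t_n)}\lmul\log(1/w)\,i(\gamma_j,\bar\mu)+\frac{\sqrt w}{c_{j+m}}.
\]
The implicit constant, and the meaning of ``large'' and ``small'', are independent of $j$ and $w$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:lengths}]
Suppose $t_n\to\infty$ and $X_{t_n}\to[\lambda]$, and choose $R_n$ with $\hyp_{t_n}(\cdot)/R_n\to i(\lambda,\cdot)$. After passing to a subsequence, the hypotheses of part (2) hold for some $h$ and $p$. Part (1), applied to any one curve, shows that $N(t_n)/R_n$ is bounded. So by part (2) there is a constant $K$ such that
\begin{equation}\label{eq:dominate}
i(\lambda,\gamma_j)\leq K\Bigl(\log(1/w)\,i(\gamma_j,\bar\mu)+\frac{\sqrt w}{c_{j+m}}\Bigr)
\end{equation}
for all large $j$ and small $w$. The right side tends to $0$ as $j\to\infty$. Hence $i(\lambda,\bar\nu^g)=\lim_{j\equiv g}i(\lambda,\gamma_j)/c_j=0$ for every $g$, and Proposition~\ref{prop:span} gives $\lambda=\sum_gy_g\bar\nu^g$ with $y_g\geq0$.

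Suppose that $\bar\nu^g$ has coefficient zero in $\bar\mu$. Multiply \eqref{eq:dominate} by $c_{j+m}$ and let $j\to\infty$ with $j\equiv g$. By \eqref{eq:coeff} we obtain $by_g\leq K\sqrt w$. Since $w$ can be arbitrarily small, $y_g=0$. Thus $[\lambda]$ lies on the edge $\bigl[[\bar\nu^h],[\bar\nu^{h+1}]\bigr]$, and $[\lambda]=[\bar\nu^h]$ if $p=1$. In particular, the limit set is contained in the stated cycle.

At $t=\log c_k$ we have $Q/P=\epsilon_k\to0$. By what was just proved, $X_{\log c_k}\to[\bar\nu^h]$ as $k\to\infty$ with $k\equiv h$. Now consider the arcs $r([\log c_k,\log c_{k+1}])$ with $k\equiv h$. Any Hausdorff limit of a subsequence of them is a connected subset of $\bigl[[\bar\nu^h],[\bar\nu^{h+1}]\bigr]$ that contains both endpoints, and so it is the whole edge. Therefore every edge of the cycle lies in the limit set.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}(1)]
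Applying \eqref{eq:rho} along the middle core of $C_k$ gives $\hyp_t(\gamma_k)\leq4L_k/H_k\emul L_k^2\lmul1$. Since $\delta$ intersects every $\bar\nu^h$, we also have $i(\delta,\gamma_k)\emul_\delta c_k$ for large $k$. So \eqref{eq:collar} implies
\begin{equation}\label{eq:lower}
\hyp_t(\delta)\gmul_\delta c_k\bigl(1+\log^+(1/L_k)\bigr),
\end{equation}
where $\log^+=\max\{\log,0\}$. At time $\log c_{k+1}$, the same estimate says that $\delta$ has length $\gmul_\delta c_{k+1}$. By \eqref{eq:wolpert},
\[
\hyp_t(\delta)\gmul_\delta\Bigl(\frac{\tau}{c_{k+1}}\Bigr)^2c_{k+1}=Q.
\]
Finally, \eqref{eq:LH} gives $L_k\lmul(c_k/\tau)(1+Q/c_k)$, whence
\[
\log(\tau/c_k)\leq\log(1/L_k)+Q/c_k+O(1).
\]
So $P\lmul c_k(1+\log^+(1/L_k))+Q$, and both terms on the right are $\lmul_\delta\hyp_t(\delta)$.
\end{proof}

\subsection{The upper bound}

For $l\in I_k$, define
\[
W_l=c_l\Bigl(1+\log\frac{\tau}{c_l}\Bigr)+\frac{\tau^2}{c_{l+m}}.
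\]
By \eqref{eq:LH}, $\tau L_l\lmul W_l$. We will see that $W_l$ controls the contribution of $C_l$ to the length, while $\tau\sqrt{\epsilon_k}$ controls that of the complement of the cylinders. We first compare these quantities with $N$.

\begin{lem}\label{lem:weights}
As $t\to\infty$, we have $W_k=P+o(N)$, $W_{k-m+1}=Q+o(N)$, and $W_l=o(N)$ for the other $l\in I_k$. Furthermore, $\tau\sqrt{\epsilon_k}=o(N)$.
\end{lem}

\begin{proof}
The first term of $W_k$ is $P$, and the second term of $W_{k-m+1}$ is $Q$. If $l<k$, then $c_l/c_k\leq\epsilon_{k-1}\to0$, so
\[
c_l\Bigl(1+\log\frac\tau{c_l}\Bigr)\leq\frac{c_l}{c_k}\Bigl(1+\log\frac{c_k}{c_l}\Bigr)P=o(P).
\]
If $l>k-m+1$, then $\tau^2/c_{l+m}\leq\epsilon_{k+1}Q=o(Q)$. This proves the first statement.

For the second, put $s=\tau/c_k\geq1$. If $s\leq\epsilon_k^{-1/4}$, then $\tau\sqrt{\epsilon_k}\leq\epsilon_k^{1/4}c_k\leq\epsilon_k^{1/4}N$. Otherwise, since $\tau^2\epsilon_k=c_kQ$,
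\[
\tau^2\epsilon_k=\frac{PQ}{1+\log s}\leq\frac{N^2}{1+\frac14\log(1/\epsilon_k)}.
\]
Both bounds are as required, because $\epsilon_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}(2)]
Fix $j$ large enough for \eqref{eq:uv} and \eqref{eq:LH} to hold. We take $t$ large, depending on $j$, and work in the metric of $q_t$. Once $\tau\geq c_{j+m}$, \eqref{eq:LH} gives
\begin{equation}\label{eq:Lj}
\frac1{H_j}\emul L_j\emul\frac\tau{c_{j+m}}.
\end{equation}
For $l\in I_k$, let $C'_l$ be obtained from $C_l$ by removing a cylinder of height $wL_l$ from each end. The ratios $H_l/L_l\emul L_l^{-2}$ are bounded below, so this is possible for all $w$ less than a fixed constant $w_0\leq1/2$. Let $E=X_t\setminus\bigcup_{l\in I_k}C'_l$. We will bound the hyperbolic length of a suitable core $\beta$ of $C_j$ in $E$, and then modify $\beta$ inside the $C'_l$.

\medskip
\noindent{\bf Outside the cylinders.} By Proposition~\ref{prop:area}, $\Area(E)\lmul\epsilon_k+w\sum_{l\in I_k}L_l^2$. The cores $\beta_y$ of $C_j$ are parametrized by their height $y\in(0,H_j)$. By the Cauchy--Schwarz inequality and \eqref{eq:rho},
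\[
\int_0^{H_j}\Bigl(\int_{\beta_y\cap E}\rho\,|dz|\Bigr)dy\leq\int_E\rho\,dA\leq\sqrt{2\pi|\chi(S)|\Area(E)}.
\]
Using \eqref{eq:Lj} and $\tau L_l\lmul W_l$, we find a core $\beta$ with
\begin{equation}\label{eq:outside}
\int_{\beta\cap E}\rho\,|dz|\lmul\frac1{c_{j+m}}\Bigl(\tau\sqrt{\epsilon_k}+\sqrt w\sum_{l\in I_k}W_l\Bigr).
\end{equation}

\medskip
\noindent{\bf Inside the cylinders.} Let $l\in I_k$. The directions of $\beta$ and of the cores of $C_l$ are $(\tau u_j,\pm v_j/\tau)$ and $(\tau u_l,\pm v_l/\tau)$. As $t\to\infty$ we have $u_lv_j\to0$ and $u_jv_l\to\infty$. So for large $t$, the angle $\theta$ between these directions satisfies
\begin{equation}\label{eq:angle}
\sin\theta\geq\frac{u_jv_l-u_lv_j}{L_jL_l}\gmul\frac{c_l}{c_{j+m}L_jL_l}\emul\frac{c_l}{\tau L_l}\gmul\frac{c_l}{W_l}.
\end{equation}
Cores are in minimal position, so $\beta\cap C'_l$ consists of exactly $i(\gamma_j,\gamma_l)$ straight segments, each crossing $C'_l$ at angle $\theta$.

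Replace each segment by the homotopic path with the same endpoints that runs perpendicularly to the middle core of $C_l$, then along that core, and then perpendicularly to the other endpoint. The middle part has flat length at most $H_l/\sin\theta$, and $\rho\leq4/H_l$ along it. By \eqref{eq:rho}, the new path has hyperbolic length at most
\[
2\int_{wL_l}^{H_l/2}\frac{2\,dy}{y}+\frac4{\sin\theta}=4\log\frac{H_l}{2wL_l}+\frac4{\sin\theta}.
\]
By \eqref{eq:LH}, $H_l/L_l\lmul(\tau/c_l)^2$. Together with \eqref{eq:angle}, this shows that the length is $\lmul\log(1/w)\,W_l/c_l$.

\medskip
\noindent{\bf Conclusion.} The modified loop is homotopic to $\gamma_j$. Adding the bounds for these paths to \eqref{eq:outside}, we obtain
\[
\hyp_t(\gamma_j)\lmul\log(1/w)\sum_{l\in I_k}\frac{i(\gamma_j,\gamma_l)}{c_l}\,W_l+\frac1{c_{j+m}}\Bigl(\tau\sqrt{\epsilon_k}+\sqrt w\sum_{l\in I_k}W_l\Bigr),
\]
with a constant independent of $j$, $w$ and $t$. Divide by $N$ and let $t=t_n\to\infty$. By Lemma~\ref{lem:weights}, the ratio $W_l/N$ tends to $p$ for $l=k$, to $1-p$ for $l=k-m+1$, and to $0$ for the other $l\in I_k$. Also $\tau\sqrt{\epsilon_k}/N\to0$. By Proposition~\ref{prop:converge}, the first sum divided by $N$ therefore tends to $i(\gamma_j,\bar\mu)$, while the expression in parentheses divided by $N$ tends to $\sqrt w$. This proves Theorem~\ref{thm:lengths}, and with it Theorem~\ref{thm:main}.
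\end{proof}

\end{document}
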